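\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin={22mm,22mm},vmargin={20mm,22mm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\mA}{\mathcal A}
\newcommand{\mP}{\mathcal P}
\newcommand{\mO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}

\title[Compact spaces of arbitrary dimension as attractors of GIFSs]{Compact metrizable spaces of arbitrary dimension as attractors of generalized iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

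\begin{document}

\begin{abstract}
Ma\'slanka and Strobin proved that every $0$-dimensional compact metrizable space is homeomorphic to the attractor of a generalized iterated function system (GIFS) of order $2$ on the real line. We study the same question with no restriction on the dimension.

We show that every compact metrizable space with uncountably many components is homeomorphic to the attractor of a GIFS of order $2$ consisting of two maps with arbitrarily small Lipschitz constants. The system acts on $\R^{2n+1}$ if the space has dimension $n$, and on $\ell^2$ if it is infinite-dimensional. Next we prove Hata's conjecture: every Peano continuum is a topological fractal. Three maps always suffice, which is optimal, and two suffice if there is no free arc. Consequently, a compact metrizable space whose set of components is not countably infinite is homeomorphic to the attractor of a weak GIFS if and only if it is locally connected or has uncountably many components. In the remaining case we give a necessary condition and a sufficient one.
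\end{abstract}

\maketitle

\section{Introduction}

By Hutchinson's theorem, finitely many contractions of a complete metric space determine a unique nonempty compact set which is the union of its images. Mihail and Miculescu \cite{MM} extended this to maps of several variables. Give the power $X^m$ of a metric space $(X,d)$ the maximum metric $d_m$. A \emph{GIFS of order $m$} on $X$ is a finite family $\F$ of continuous maps $X^m\to X$; for $m=1$ it is an \emph{IFS}. It is a \emph{Banach} GIFS if $\Lip(\F):=\max_{f\in\F}\Lip(f)<1$. On a compact space, it is a \emph{weak} GIFS if its members are \emph{weak contractions}, that is,
\[
d(f(x),f(y))<d_m(x,y)\quad\text{for } x\ne y .
\]
Its \emph{attractor} is the unique nonempty compact set $A$ with $A=\bigcup_{f\in\F}f(A^m)$.

We call a compact metrizable space $X$ a \emph{weak} (\emph{Banach}) \emph{GIFS fractal} if, for some compatible metric, it is the attractor of a weak (Banach) GIFS on $X$. Weak GIFS fractals of order $1$ are known as \emph{topological fractals}. These are usually defined by requiring that $X=\bigcup_{f\in\F}f(X)$ and that the diameters of the sets $f_1\circ\dots\circ f_k(X)$, $f_i\in\F$, tend to $0$ uniformly. The two definitions agree, with the same family $\F$, by \cite{BKNNS}.

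Which spaces are fractals in these senses? Nowak \cite{N1} showed that a countable compact space of limit scattered height is not a topological fractal. Ma\'slanka and Strobin showed that a second variable removes this obstruction.

\begin{theorem}[{\cite[Theorem 4.1]{MS}}]\label{MS}
For every $\lambda\in(0,1)$, every $0$-dimensional compact metrizable space is homeomorphic to the attractor of a GIFS $\F$ of order $2$ on $\R$ with $\Lip(\F)\le\lambda$. For a countable space two maps suffice.
\end{theorem}

In positive dimension less is known. Banakh, Nowak and Strobin \cite{BNS}, extending a result of Duvall and Husch \cite{DH}, realized as a Euclidean IFS attractor every finite-dimensional compact metrizable space with an \emph{open} uncountable $0$-dimensional subset. In \cite[Section 6]{MS}, GIFS fractals are assembled from copies of a given connected one.

For connected spaces the central question goes back to Hata's paper \cite{H} of 1985. A connected topological fractal is a Peano continuum, and \emph{Hata's conjecture} asserts the converse. It was confirmed for continua with a \emph{free arc}, that is, an arc with nonempty interior \cite{D}, and for continua containing a self-regenerating fractal with nonempty interior \cite{N2}. Karasov\'a and Vejnar proved the following.

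\begin{theorem}[\cite{KV}]\label{KV}
A Peano continuum with uncountably many local cut points, in particular one with a free arc, is a topological fractal for a family of at most three maps.
\end{theorem}

Recently Vejnar \cite{V}, who records the conjecture as open, showed that the circle requires three maps.

Our first result extends Theorem \ref{MS} to all dimensions.

\begin{theorem}\label{A}
Let $X$ be a compact metrizable space which is countable or has uncountably many components, and let $\lambda\in(0,1)$. Put $H=\R^{2n+1}$ if $\dim X=n<\infty$, and $H=\ell^2$ otherwise. Then $X$ is homeomorphic to the attractor of a GIFS $\F$ of order $2$ on $H$ which consists of two maps and satisfies $\Lip(\F)\le\lambda$.
\end{theorem}

The case $n=0$ contains Theorem \ref{MS}, from which we take the countable case. Nothing is assumed about the components themselves. One map is never enough unless $X$ is a point, and the order cannot be lowered in general, by Nowak's result. Nor can $2n+1$ be lowered: multiply the Cantor set by an $n$-dimensional polyhedron which does not embed in $\R^{2n}$.

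Our second result settles Hata's conjecture.

\begin{theorem}\label{B}
Every Peano continuum is a topological fractal for a family of at most three maps. If it has no free arc, then two maps suffice.
\end{theorem}

The bound three is optimal by \cite{V}. In particular the Hilbert cube is a topological fractal, which is left open in \cite[Section 1]{MS}. Also, two maps suffice for each sphere $S^n$ with $n\ge2$, which answers a question from \cite{KV,V}. The two theorems lead to the following classification.

\begin{theorem}\label{C}
Let $X$ be a compact metrizable space whose set of components is not countably infinite. Then $X$ is a weak GIFS fractal if and only if it is locally connected or has uncountably many components. In the first case it is a topological fractal, and in the second a Banach GIFS fractal of order $2$.
\end{theorem}

Section 2 collects auxiliary facts. Theorems \ref{A} and \ref{B} are proved in Sections 3 and 4, which are independent of each other. In Section 5 we deduce Theorem \ref{C} and show that a Peano continuum need not be a Banach GIFS fractal. There we also treat spaces with countably infinitely many components, for which our results are partial.

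\section{Basic definitions and auxiliary observations}

All spaces are nonempty, and $[b]:=\{1,\dots,b\}$. Recall that the quotient space of components of a compact metrizable space is compact, metrizable and $0$-dimensional.

\begin{lemma}\label{code}
If a compact metrizable space $X$ has uncountably many components and $b_k\ge2$ are integers, then there is a continuous surjection $\pi=(\pi_k):X\to\prod_{k\in\N}[b_k]$.
\end{lemma}

\begin{proof}
The space of components is uncountable, so it contains a Cantor set. Being $0$-dimensional, it retracts onto this set \cite[Theorem 7.3]{Ke}.
\end{proof}

The next lemma allows us to check contractivity on a quotient of the space. Maps are lifted from a quotient in \cite{KV} as well, where the quotient is a circle.

\begin{lemma}\label{transfer}
Let $(X,d)$ and $(T,\rho)$ be compact metric spaces and $\varphi:X\to T$ a continuous surjection. Let $g_1,\dots,g_r:T^m\to X$ be continuous maps whose images cover $X$, and suppose that each $\varphi\circ g_i$ is a weak contraction. Then, for some compatible metric, $X$ is the attractor of the weak GIFS formed by the maps $f_i(x_1,\dots,x_m):=g_i(\varphi(x_1),\dots,\varphi(x_m))$.
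\end{lemma}

\begin{proof}
Take a common concave modulus of continuity of the maps $g_i$ and add the identity function to it. This gives a continuous, concave, strictly increasing $\omega$ with $\omega(0)=0$ and $d(g_i(s),g_i(t))<\omega(\rho_m(s,t))$ for $s\ne t$. Then
\[
D(x,y):=\max\{d(x,y),\ \omega(\rho(\varphi(x),\varphi(y)))\}
\]
is a compatible metric on $X$. Let $x,y\in X^m$ be distinct, with images $s,t\in T^m$. If $s=t$, then $f_i(x)=f_i(y)$. Otherwise $D(f_i(x),f_i(y))<\omega(\rho_m(s,t))\le D_m(x,y)$. Finally, $f_i(X^m)=g_i(T^m)$.
\end{proof}

All our negative results come from the following standard observation.

\begin{lemma}\label{covers}
Let $X$ be the attractor of a weak GIFS $\F$ of order $m$. Put $\mA_0:=\{X\}$ and
\[
\mA_{k+1}:=\{f(A_1\times\dots\times A_m):f\in\F,\ A_1,\dots,A_m\in\mA_k\}.
\]
Then $\mA_k$ is a cover of $X$ by at most $|\F|^{km^k}$ continuous images of $X^{m^k}$. The largest diameter $\delta_k$ of its members tends to $0$, and $\delta_k\le\Lip(\F)^k\diam X$.
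\end{lemma}

\begin{proof}
Everything except $\delta_k\to0$ is immediate by induction. Given $\e>0$, compactness gives $c<1$ such that $d(f(x),f(y))\le c\,d_m(x,y)$ whenever $f\in\F$ and $d_m(x,y)\ge\e$. Hence $\delta_{k+1}\le\max\{\e,c\delta_k\}$, and so $\delta_k\le\e$ for large $k$.
\end{proof}

\section{Spaces with uncountably many components as attractors of Banach GIFSs of order $2$}

In this section we prove Theorem \ref{A}. Lemma \ref{code} assigns a sequence of digits to each point. We will embed $X$ so that the digits of two points suffice to locate a third one with greater precision. The gain comes from squaring the number of available pieces, as in \cite[Section 5]{MS}.

\begin{lemma}\label{two}
Let $Y$ be a compact subset of a Hilbert space $H$, let $\pi:Y\to\prod_k[b_k]$ be surjective, and let $\mu>0$ and $0<s_k\to0$. Assume that:
\begin{itemize}
\item[(i)] $\|x-y\|\ge s_k$ whenever $k$ is the first index with $\pi_k(x)\ne\pi_k(y)$;
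\item[(ii)] there are finite covers $\mP_k$ of $Y$ by nonempty closed subsets of diameter at most $\mu s_k$, such that $|\mP_1|=2$ and each member of $\mP_k$ is the union of at most $b_k^2$ members of $\mP_{k+1}$.
\end{itemize}
Then $Y=G_1(Y^2)\cup G_2(Y^2)$ for some maps $G_i:H^2\to H$ with $\Lip(G_i)\le\sqrt2\mu$.
\end{lemma}

\begin{proof}
Write each $P\in\mP_k$ as a union of sets $P(k,a,a')\in\mP_{k+1}$, $a,a'\in[b_k]$, with repetitions allowed. Let $\mP_1=\{P^1,P^2\}$. For $x,y\in Y$ put $P_1:=P^i$ and $P_{k+1}:=P_k(k,\pi_k(x),\pi_k(y))$, and let $G_i(x,y)$ be the only point of $\bigcap_kP_k$. Since $\pi$ is onto, $G_i(Y^2)=P^i$.

Suppose that $G_i(x,y)\ne G_i(x',y')$, and let $k$ be the first index at which the two pairs of digits differ. Both values lie in the same $P_k$, while the arguments are at distance at least $s_k$. So $\Lip(G_i)\le\mu$ on $Y^2$. Kirszbraun's theorem, applied to the Hilbert norm of $H^2$, extends $G_i$ at the cost of a factor $\sqrt2$ (cf.\ \cite[Lemma 2.2]{MS}).
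\end{proof}

\subsection{Well separated embeddings}

In this subsection $X$ is compact metrizable with $\dim X\le n$, $N:=2n+1$, and $|\cdot|$ is the maximum norm on $\R^N$. We use two classical facts \cite{En}. Every finite open cover of $X$ has a subordinate partition of unity with at most $n+1$ nonzero terms at each point. Every continuous map from a closed subset of $X$ to a sphere of dimension at least $n$ extends over $X$.

We will first arrange that few pieces of $X$ come close to any given point, and then separate them by a local perturbation. This is the scheme of the thick embeddings of Gromov and Guth \cite{GG}. We begin with the perturbation.

\begin{lemma}\label{perturb}
For each $L\in\N$ there is $c=c(n,L)\in(0,1]$ with the following property. Let $e:X\to\R^N$ be continuous, and let $\mO$ be a finite open cover of $X$ such that each cube $C_z:=z+(-1,1)^N$, $z\in\Z^N$, meets $e(O)$ for at most $L$ sets $O\in\mO$. Then there is a continuous $e':X\to\R^N$ such that $|e'-e|\le2$, and $|e'(x)-e'(y)|\ge c$ whenever no member of $\mO$ contains both $x$ and $y$.
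\end{lemma}

\begin{proof}
Put $J:=13^NL$ and fix $w_1,\dots,w_J\in[0,1]^N$ whose $NJ$ coordinates are algebraically independent over $\mathbb Q$. Any at most $N+1$ points of the form $z+w_j$, with $z\in\Z^N$ and with distinct indices $j$, are affinely independent. Indeed, the relevant minors are nonzero integer polynomials in these coordinates.

Let $V$ be the finite set of pairs $v=(z,O)$ with $C_z\cap e(O)\ne\emptyset$. Choose greedily a colouring $j:V\to[J]$ in which distinct pairs $(z,O),(z',O')$ with $|z-z'|\le6$ get different colours. Take a partition of unity $(\kappa_v)$ subordinate to the sets $O\cap e^{-1}(C_z)$, with at most $n+1$ nonzero terms at each point, and put
\[
e'(x):=\sum_{v=(z,O)\in V}\kappa_v(x)\,(z+w_{j(v)}).
\]
Then $|e'-e|\le2$.

Suppose that no member of $\mO$ contains both $x$ and $y$, and that $|e'(x)-e'(y)|<1$. The pairs $v$ active at $x$ are different from those active at $y$. There are at most $2n+2=N+1$ of them in total. As $|e(x)-e(y)|<5$, their first entries are within distance $6$ of each other, so their colours are distinct. Hence $e'(x)$ and $e'(y)$ lie in disjoint faces of a nondegenerate simplex. Up to integer translations, this pair of faces belongs to a finite list depending only on $n$ and $L$. Let $c$ be the minimum of $1$ and the distances between the paired faces.
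\end{proof}

From now on $c:=c(n,2^{N+1})$ and $p\ge N$ is a prime.

\begin{lemma}\label{separate}
Let $X$ be partitioned into $p^{n+1}$ clopen sets $X_b$, let $A_0,A_1\subset X$ be disjoint and closed, let $e:X\to\R^N$ be continuous, and let $t>0$. Then there is a continuous $e'$ such that $|e'-e|\le3t$, and $|e'(x)-e'(y)|\ge ct/p$ whenever $x,y$ lie in different sets $X_b$, or $x\in A_0$ and $y\in A_1$.
\end{lemma}

\begin{proof}
By scaling we may assume $t=1$. First we push $e$ into the $n$-skeleton of the unit cubical grid. For $q=N,\dots,n+1$ in turn, and for each $q$-dimensional face $Q$, replace the current map on the preimage of $Q$ by a map into $\partial Q$ which agrees with it on the preimage of $\partial Q$. We get a continuous $e_1$ such that $|e_1-e|\le1$ and each $e_1(x)$ has at least $n+1$ integer coordinates.

Index the sets $X_b$ by the polynomials $b$ of degree at most $n$ over $\Z/p\Z$. Let $v_b\in\{0,\dots,p-1\}^N$ represent $(b(1),\dots,b(N))$; these vectors form a Reed--Solomon code. Put $e_2:=pe_1+v_b$ on $X_b$. If $C_z$ meets $e_2(X_b)$, then $z\equiv v_b\pmod p$ in at least $n+1$ coordinates. A polynomial $b$ is determined by $n+1$ of its values, so for a given $z$ this happens for at most $\binom N{n+1}\le2^N$ indices $b$.

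Thus Lemma \ref{perturb} applies to $e_2$ and the cover by the sets $X_b\setminus A_0$ and $X_b\setminus A_1$. Call the resulting map $e_3$. Then $e':=e_3/p$ has the required separation, and $|e'-e|\le1+\frac{p-1}p+\frac2p\le3$.
\end{proof}

\begin{proposition}\label{embed}
Put $\theta:=c/(9p)$. For every continuous $\pi:X\to[p^{n+1}]^{\N}$ there is an embedding $e:X\to[-4,4]^N$ such that $|e(x)-e(y)|\ge\theta^k$ whenever $\pi_k(x)\ne\pi_k(y)$.
\end{proposition}

\begin{proof}
Choose pairs $(A^k_0,A^k_1)$, $k\in\N$, of disjoint closed sets such that each pair of distinct points belongs to some $A_0^k\times A_1^k$. Let $e_0:=0$. Obtain $e_k$ from $e_{k-1}$ by Lemma \ref{separate}, using $t=\theta^{k-1}$, the fibres of $\pi_k$, and the sets $A_0^k,A_1^k$. The maps $e_k$ converge uniformly to a map $e$, and $|e-e_k|\le3\theta^k/(1-\theta)\le4\theta^k$ for $k\ge0$. If $x,y$ are separated at step $k$, then $|e_k(x)-e_k(y)|\ge9\theta^k$, so $|e(x)-e(y)|\ge\theta^k$. In particular $e$ is injective.
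\end{proof}

\subsection{Proof of Theorem \ref{A}}

By Theorem \ref{MS} we may assume that $X$ has uncountably many components. Put $\mu:=\lambda/\sqrt2$. It suffices to find an embedding $h:X\to H$ whose image satisfies the assumptions of Lemma \ref{two}.

\medskip\noindent\emph{Case 1: $\dim X=n<\infty$.}
Since $N<2n+2$, we can take $p$ so large that $\lceil1/\theta\rceil^N\le p^{2n+2}$. Put $b_k:=2^{2^{k-1}}$ for $k\le r$ and $b_k:=p^{n+1}$ for $k>r$, where $r$ is so large that
\[
\big\lceil8\sqrt N/(\mu\theta)\big\rceil^N\le b_r^2 .
\]
Take $\pi$ from Lemma \ref{code}, and let $e$ be given by Proposition \ref{embed} for $(\pi_{r+1},\pi_{r+2},\dots)$. For $k=r,r-1,\dots,1$ define
\[
D_k:=8\sqrt N+\sum_{k<j\le r}b_jR_j,\qquad s_k:=D_k/\mu,\qquad R_k:=D_k+s_k ,
\]
and for $k>r$ put $s_k:=\theta^{k-r}$. Fix a Euclidean unit vector $u$ and let
\[
h(x):=e(x)+\sum_{k\le r}R_k\pi_k(x)\,u .
\]
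Let $k\le r$. If the first $k$ digits of $x$ and $y$ agree, then $\|h(x)-h(y)\|\le D_k=\mu s_k$. If the digits first differ at $k$, then $\|h(x)-h(y)\|\ge R_k-D_k=s_k$. If the first $r$ digits agree, then $h(x)-h(y)=e(x)-e(y)$. So $h$ is an embedding and (i) holds.

For $k\le r$ let $\mP_k$ consist of the $h$-images of the fibres of $(\pi_1,\dots,\pi_k)$; note that $b_{k+1}=b_k^2$ for $k<r$. Each member of $\mP_r$ lies in a cube of side $8$. Divide this cube into at most $b_r^2$ closed cubes of diameter at most $\mu\theta$. At each further step divide every cube into $\lceil1/\theta\rceil^N$ equal cubes. The nonempty traces of these cubes on the corresponding members of $\mP_r$ form covers $\mP_{r+1},\mP_{r+2},\dots$ which satisfy (ii).

\medskip\noindent\emph{Case 2: $\dim X=\infty$.}
Take $\pi$ from Lemma \ref{code} for $b_k:=2^k$. Fix an integer $M\ge8/\mu$ and put $s_k:=M^{-k}$. For $j\in\N$ let $k_j$ be the least $k$ with $M^j\le2^{k-1}$, and put $\e_j:=2^{-j-1}\mu M^{-k_j}$. Choose continuous functions $u_j:X\to[0,1]$ which separate points, and orthonormal vectors $E_{k,a}\in\ell^2$. Then
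\[
h(x):=\Big((\e_ju_j(x))_{j\in\N},\ \sum_{k}M^{-k}E_{k,\pi_k(x)}\Big)\in\ell^2\oplus\ell^2
\]
is an embedding which satisfies (i).

Let $\mP_k$ consist of the $h$-images of the nonempty sets obtained by fixing $\pi_1,\dots,\pi_k$ and confining each $u_j$ to one of $M^{\max\{k-k_j,0\}}$ equal closed subintervals of $[0,1]$. Their diameters are at most
\[
\sum_j2^{-j-1}\mu M^{-k}+2\sum_{j>k}M^{-j}\le\mu s_k .
\]
Also $|\mP_1|=2$. Each member of $\mP_k$ is the union of at most $2^{k+1}M^{|\{j:k_j\le k\}|}\le2^{k+1}2^{k-1}=b_k^2$ members of $\mP_{k+1}$. So (ii) holds.\qed

\section{Peano continua as attractors of weak IFSs}

In view of Theorem \ref{KV} and Lemma \ref{transfer}, Theorem \ref{B} follows from the next statement.

\begin{theorem}\label{tree}
Let $X$ be a nondegenerate Peano continuum in which every arc is nowhere dense. Then there are a compact set $T\subset\ell^1$, a continuous surjection $\varphi:X\to T$ and continuous maps $g_1,g_2:T\to X$ such that $X=g_1(T)\cup g_2(T)$ and both maps $\varphi\circ g_i$ are weak contractions.
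\end{theorem}

The set $T$ will be a limit of finite trees. To enlarge the images of $g_1,g_2$ we attach new segments to the tree. Each new segment must lie in the image of $\varphi$, so $\varphi$ acquires a new peak on $X$, and this peak must be covered in its turn. Two facts keep the process under control. A path to the top of each new peak can be covered using another, slightly longer, segment. And every point of a peak can be reached from this path at the cost of half of its height, so the segments needed at the next stage are shorter by a fixed factor.

\subsection{Routes and peaks}

Fix $X$ as in Theorem \ref{tree} and a point $o\in X$. By the Bing--Moise theorem \cite{Bi,Mo}, $X$ has a compatible metric $d$ in which any two points are joined by a geodesic segment. A \emph{route} is a concatenation of finitely many geodesic segments, possibly degenerate. We use the same symbol for a route and its image. The image is closed and nowhere dense.

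Let $\varphi$ be a Lipschitz map from $X$ to a normed space. The \emph{$\varphi$-length} of a route $\gamma$ is the length of $\varphi\circ\gamma$. We will use the following fact.
\begin{itemize}
\item[(R)] A route of $\varphi$-length less than $h$ can be continuously parametrized by a segment of length $h$ so that $\Lip(\varphi\circ\gamma)<1$.
\end{itemize}
Indeed, let $\gamma$ be defined on $[0,1]$, and let $s(t)$ be the $\varphi$-length of $\gamma|_{[0,t]}$ plus $\eta t$, where $\eta>0$ is so small that $s(1)<h$. Then $s$ is a homeomorphism onto $[0,s(1)]$ and $\Lip(\varphi\circ\gamma\circ s^{-1})\le1$. It remains to stretch the domain.

We call a map \emph{flat} if it is locally constant on a dense open set.

\begin{lemma}\label{peak}
Let $Q\subset X$ be a closed ball of positive radius with centre $q$, and let $Z\ni q$ be closed and nowhere dense. Then there are a flat Lipschitz function $\psi:X\to[0,1]$ and a route $\tau$ in $Q$ starting at $q$ such that:
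\begin{itemize}
\item[(a)] the closed support of $\psi$ lies in $Q\setminus Z$;
\item[(b)] along $\tau$, the function $\psi$ is nondecreasing and runs from $0$ to $1$;
\item[(c)] every point of $Q$ is joined to $\tau$ by a route in $Q$ of $\psi$-length at most $\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a closed ball $\overline B(p_0,2s)\subset Q\setminus Z$ with $s>0$. Let $E$ be a finite $\frac s2$-net in the sphere $\Sigma:=\{x:d(x,p_0)=s\}$. For $z\in E$ fix a geodesic $[z,q]$; it lies in $Q$. Consider the closed set
\[
A:=\{x:d(x,p_0)\ge s\}\cup\bigcup_{z\in E}\big(\overline B(z,\tfrac s2)\cup[z,q]\big).
\]
Every point of $A\cap Q$ is joined to $q$ by a route in $A\cap Q$. This is clear for points of the balls $\overline B(z,\frac s2)$ and of the segments $[z,q]$. From any other point of $A\cap Q$, follow a geodesic towards $q$ until it reaches $q$ or first meets $\Sigma$. In the latter case it has reached one of these balls.

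The open ball $B(p_0,\frac s2)$ meets $A$ only in finitely many segments, so there is a point $p\notin A$. Put $D:=d(p,A)>0$ and
\[
\psi_0(x):=\min\Big\{\frac{d(x,A)}D,\frac12\Big\}+\max\Big\{\frac12-\frac{d(x,p)}D,0\Big\}.
\]
Let $\chi:[0,1]\to[0,1]$ be a flat nondecreasing Lipschitz function fixing $0$, $\frac12$ and $1$. For example, take the distribution function of normalized Lebesgue measure on a Cantor set of positive measure which is symmetric about $\frac12$. Put $\psi:=\chi\circ\psi_0$. The $\psi_0$-image of an open ball is a point or an interval, so every ball contains a nonempty open set on which $\psi$ is constant. Thus $\psi$ is flat. It vanishes on $A$, which gives (a).

Let $a\in A$ be nearest to $p$. A geodesic from $a$ to $p$ lies in $\overline{X\setminus A}\subset Q$, and along it $\psi_0$ grows linearly from $0$ to $1$. Let $\tau$ be a route in $A\cap Q$ from $q$ to $a$, followed by this geodesic. Then (b) holds.

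We already know (c) for points of $A\cap Q$. For $x\notin A$, take a geodesic from $x$ to a nearest point $y$ of $A\cup\{p\}$. It lies in $\overline{X\setminus A}\subset Q$. For each of its points $x'$, the point $y$ is still nearest, and the larger of $d(x',A)$ and $d(x',p)$ is at least $D/2$. If $y=p$, then the first term of $\psi_0$ equals $\frac12$ along the geodesic, so $\psi$ is monotone there with values in $[\frac12,1]$. If $y\in A$, then the second term vanishes, so $\psi$ is monotone with values in $[0,\frac12]$. In this case we continue from $y$ to $q$ inside $A\cap Q$.
\end{proof}

\subsection{Finite approximations}

A \emph{tree} is a subset of $\ell^1$ obtained from $\{0\}$ by finitely many operations of the following kind: at a point $t$ already constructed, attach a segment $[t,t+hu]$, where $h>0$ and $u$ is a unit coordinate vector not used before. The distance between two points of a tree is the length of the arc joining them. Hence a map on a tree is $L$-Lipschitz if it is so on each of finitely many segments covering the tree. An \emph{end segment} of a tree $T$ is a segment $S=[s_0,s_1]\subset T$ such that $S^\circ:=S\setminus\{s_0\}$ is open in $T$ and $0\notin S^\circ$.

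\begin{definition}
Let $l,\e>0$. An \emph{$(l,\e)$-scheme} consists of a tree $T$, an end segment $S$ of length $l$, and continuous maps $\varphi:X\to T$ and $g_1,g_2:T\to X$ such that, with $\Gamma:=g_1(T)\cup g_2(T)$:
\begin{itemize}
\item[(S1)] $\varphi$ is flat and Lipschitz, and $\varphi=0$ near $o$;
\item[(S2)] $\Gamma$ is nowhere dense, $\varphi(\Gamma)=T$, and $\Lip(\varphi\circ g_i)<1$ for $i=1,2$;
\item[(S3)] $g_1=o$ on $S\cup\{0\}$;
\item[(S4)] every point of $X$ is joined to $\Gamma$ by a route of diameter at most $\e$ and $\varphi$-length at most $\frac34l$.
\end{itemize}
\end{definition}

\begin{lemma}\label{start}
There is a $(\frac34,\diam X)$-scheme.
\end{lemma}

\begin{proof}
Apply Lemma \ref{peak} with $Q=X$, $q=o$ and $Z=\{o\}$. Regard $T:=[0,1]$ as a tree, and put $S:=[\frac14,1]$ and $\varphi:=\psi$. Cut $\tau$ at a point where $\psi=\frac1{12}$. Let $g_1$ run on $[0,\frac14]$ along the first part and back, and let $g_1=o$ on $S$. Let $g_2$ run on $[0,1]$ along the second part. These routes have $\varphi$-lengths $\frac16<\frac14$ and $\frac{11}{12}<1$, so we can parametrize them by (R). Then $\Gamma=\tau$, and (S4) holds because $\frac12\le\frac9{16}$.
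\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}\label{step}
For every $(l,\e)$-scheme $(T,S,\varphi,g_1,g_2)$ there is a $(\frac34l,\frac12\e)$-scheme $(T',S',\varphi',g_1',g_2')$ such that:
\begin{itemize}
\item[(a)] $T'$ arises by attaching segments at points of $T$, and $(S')^\circ\cap T=\emptyset$;
\item[(b)] $\|\varphi'-\varphi\|\le l$ on $X$, and $\varphi'=\varphi$ on $\Gamma$;
\item[(c)] $g_i'=g_i$ on $T\setminus S^\circ$, and $\Gamma\subset g_1'(T)\cup g_2'(T)$;
\item[(d)] $d(g_i'(t),g_i(r(t)))\le3\e$ for $t\in T'$, where $r:T'\to T$ is the coordinate projection.
\end{itemize}
\end{lemma}

\begin{proof}
Put $f_i:=g_i\circ\varphi$, $F_i:=\varphi\circ g_i$ and $\Lambda:=\Lip(\varphi)>0$. Fix $\delta\in(0,\frac\e4)$ with $\Lambda\delta<\frac l{16}$, and a $\delta$-net $z_1,\dots,z_m$ in $X$. For $a\in[m]$ let $\beta_a$ be a route as in (S4) from a point $y_a\in\Gamma$ to $z_a$.

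\medskip\noindent\emph{Step 1. Trajectories.}
By (S2), the maps $F_1,F_2$ are Banach contractions whose images cover $T$. So the images of $0=\varphi(o)$ under their compositions are dense in $T$. Hence the images of $o$ under compositions of $f_1,f_2$ are dense in $\Gamma$.

Neither $g_i$ is constant. Otherwise the compact set $F_{3-i}(T)$ would miss at most one point of the continuum $T$, so it would equal $T$, although its diameter is smaller. Thus $\Gamma$ has no isolated points.

Therefore for each $a\in[m]$ there is a finite trajectory
\[
x_{a,0}=o,\qquad x_{a,j+1}=f_{i(a,j)}(x_{a,j})\quad(0\le j<n_a),
\]
with $x_{a,n_a}\ne o$ and $d(x_{a,n_a},y_a)<\delta$. Starting it at its last visit to $o$, we may assume that $x_{a,j}\ne o$ for all $j\ge1$. By (S3) it follows that
\begin{equation}\label{labels}
i(a,0)=2,\qquad\text{and}\qquad\varphi(x_{a,j})\notin S\ \text{ whenever } i(a,j)=1 .
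\end{equation}

\medskip\noindent\emph{Step 2. Positions and heights of the new peaks.}
Put $x_{m+1,0}:=o$ and consider the set of \emph{nodes}
\[
V:=\{(a,j):a\in[m],\ 0\le j<n_a\}\cup\{(m+1,0)\}.
\]
For each $a\in[m]$ draw the labelled arrows
\[
(a,0)\xrightarrow{\,1\,}(a+1,0),\qquad
(a,j)\xrightarrow{i(a,j)}(a,j+1)\ \ (j<n_a-1),\qquad
(a,n_a-1)\xrightarrow{i(a,n_a-1)}\beta_a .
\]
By \eqref{labels}, at most one arrow with a given label leaves each node. No arrow leaves $v_*:=(m+1,0)$. Exactly one arrow enters each node other than $v_0:=(1,0)$. If $v\xrightarrow{i}w$ for nodes $v,w$, then $f_i(x_v)=x_w$; here we use $f_1(o)=o$.

Put $h_{v_*}:=\frac34l$. For the other nodes choose numbers $h_v\in(\frac78l,l)$ which strictly decrease in the lexicographic order. Then $h_v>h_w$ for each arrow $v\to w$ between nodes.

Now choose distinct points $q_v$, $v\in V$, near each of which $\varphi$ is constant. By (S1), \eqref{labels} and continuity, we can take $q_v$ so close to $x_v$ that the following hold, where $t_v:=\varphi(q_v)$:
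\begin{itemize}
\item[(q1)] $t_{(a,0)}=0$ for all $a$, and $t_v\notin S^\circ$ if an arrow labelled $1$ leaves $v$;
\item[(q2)] $d(o,q_{v_0})<\min\{\delta,(l-h_{v_0})/\Lambda\}$;
\item[(q3)] $d(f_i(q_v),q_w)<\min\{\delta,(h_v-h_w)/\Lambda\}$ if $v\xrightarrow{i}w\in V$;
\item[(q4)] $d(f_i(q_v),y_a)<\delta$ if $v\xrightarrow{i}\beta_a$.
\end{itemize}
Join each pair of points in (q2)--(q4) by a geodesic, which we call a \emph{link}.

\medskip\noindent\emph{Step 3. The tree $T'$ and the map $\varphi'$.}
Let $Z$ be the union of $\Gamma$, the routes $\beta_a$ and the links. It is closed and nowhere dense, and it contains $o$ and all $q_v$. Choose pairwise disjoint closed balls $Q_v$ with centres $q_v$ and diameters at most $\delta$, on each of which $\varphi$ is constant. Lemma \ref{peak}, applied to $Q_v$ and $Z$, gives $\psi_v$ and $\tau_v$. With distinct unused unit coordinate vectors $u_v$, put
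\[
J_v:=[t_v,t_v+h_vu_v],\qquad T':=T\cup\bigcup_{v\in V}J_v,\qquad S':=J_{v_*},\qquad
\varphi':=\varphi+\sum_{v\in V}h_v\psi_vu_v .
\]
Then $\varphi'=t_v+h_v\psi_vu_v$ on $Q_v$. Outside these balls, and on a neighbourhood of $Z$, we have $\varphi'=\varphi$. So $\varphi'$ maps $X$ into $T'$, and (S1), (a) and (b) hold. Moreover $\varphi'(\tau_v)=J_v$, and $\tau_v$ has $\varphi'$-length $h_v$.

\medskip\noindent\emph{Step 4. The maps $g_i'$.}
Put $g_2':=g_2$ on $T$ and $g_1':=g_1$ on $T\setminus S^\circ$. On $S$, starting from $s_0$, let $g_1'$ run along the link from $o$ to $q_{v_0}$ and then along $\tau_{v_0}$. By (q2) this route has $\varphi'$-length less than $l$. On $J_v$, starting from $t_v$, define $g_i'$ as follows.
\begin{itemize}
\item If $v\xrightarrow{i}w\in V$, it runs along the link from $f_i(q_v)$ to $q_w$ and then along $\tau_w$. By (q3) the $\varphi'$-length is less than $(h_v-h_w)+h_w=h_v$.
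\item If $v\xrightarrow{i}\beta_a$, it runs along the link from $f_i(q_v)$ to $y_a$ and then along $\beta_a$. This route lies in $Z$, so by (q4) its $\varphi'$-length is at most $\Lambda\delta+\frac34l<\frac78l<h_v$.
\item If no arrow labelled $i$ leaves $v$, it is constant, equal to $g_i'(t_v)$.
\end{itemize}
In the first two cases $g_i'(t_v)=g_i(t_v)=f_i(q_v)$ by (q1). So the pieces fit together and $g_i'$ is continuous. We parametrize all these routes by (R), applied to $\varphi'$.

Property (c) holds because $g_1(S)=\{g_1(0)\}$. The route on $S$ starts at $o$ and has diameter at most $2\delta\le\e$. The routes on the segments $J_v$ have diameters at most $2\e$. This gives (d).

\medskip\noindent\emph{Step 5. Conditions {\rm(S2)--(S4)}.}
The set $\Gamma':=g_1'(T')\cup g_2'(T')$ is the union of $\Gamma$ and finitely many routes, so it is nowhere dense. It contains every $z_a$ and every $\tau_v$. Hence $\varphi'(\Gamma')=T'$. Where $g_i$ was left unchanged we have $\varphi'\circ g_i'=F_i$, because $\varphi'=\varphi$ on $\Gamma$. On each remaining segment $\varphi'\circ g_i'$ has Lipschitz constant less than $1$ by construction. Thus (S2) holds. Since $t_{v_*}=0$ and no arrow leaves $v_*$, we have $g_1'=g_1(0)=o$ on $S'\ni0$, which is (S3).

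Finally, let $x\in X$. Follow a geodesic of length at most $\delta$ from $x$ towards some $z_a$, and stop on reaching $z_a$ or one of the balls $Q_v$, whichever comes first. This part has $\varphi'$-length at most $\Lambda\delta$. If we stopped in $Q_v$, continue inside $Q_v$ to $\tau_v$ by Lemma \ref{peak}(c). The resulting route ends in $\Gamma'$ and has diameter at most $2\delta\le\frac\e2$. Its $\varphi'$-length is at most
\[
\frac l{16}+\frac l2=\frac34\cdot\frac34l .
\]
This is (S4) for the new scheme.
\end{proof}

\subsection{Proof of Theorem \ref{tree}}

Lemmas \ref{start} and \ref{step} give $(l_k,\e_k)$-schemes $(T_k,S_k,\varphi_k,g_1^k,g_2^k)$, $k\ge0$, with $\sum l_k<\infty$, $\sum\e_k<\infty$ and increasing sets $\Gamma_k$. Below, (a)--(d) refer to Lemma \ref{step}.

By (b), the maps $\varphi_k$ converge uniformly to a continuous $\varphi:X\to\ell^1$, and $\varphi=\varphi_k$ on $\Gamma_k$. The compact set $T:=\varphi(X)$ therefore contains each $T_k=\varphi_k(\Gamma_k)$, and $\bigcup_kT_k$ is dense in it. Let $r_k$ be the projection onto the coordinates used in $T_k$. Then $r_k(T)=T_k$, and $r_k(t)\to t$ for $t\in T$.

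By (d), the maps $g_i^k\circ r_k$ converge uniformly to a continuous $g_i:T\to X$. By (a) and (c),
\begin{equation}\label{stable}
g_i=g_i^{k+1}\quad\text{on }T_k .
\end{equation}
So, by (c), the compact set $g_1(T)\cup g_2(T)$ contains every $\Gamma_k$. By (S4) it equals $X$.

Put $F_i:=\varphi\circ g_i$. By \eqref{stable}, $F_i=\varphi_{k+1}\circ g_i^{k+1}$ on $T_k$. Hence $\Lip(F_i|_{T_k})<1$ for every $k$, and $\Lip(F_i)\le1$ on $T$. Let $s,t\in T$ be distinct, and choose $k$ with $r_k(s)\ne r_k(t)$. For $j\ge k$, the arc in $T_j$ from $r_j(s)$ to $r_j(t)$ passes through $r_k(s)$ and then through $r_k(t)$. Letting $j\to\infty$ we get
\[
\|s-t\|=\|s-r_k(s)\|+\|r_k(s)-r_k(t)\|+\|r_k(t)-t\| .
\]
The map $F_i$ increases none of the three distances on the right, and it strictly decreases the middle one. Therefore $\|F_i(s)-F_i(t)\|<\|s-t\|$.\qed

\section{Spaces with countably many components as attractors of weak GIFSs}

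We metrize a finite disjoint union of compact metric spaces by making all distances between different summands equal to one constant, larger than their diameters. The union then has a $1$-Lipschitz retraction onto each summand, which sends the other summands to a point.

\subsection{Finitely many components}

\begin{proof}[Proof of Theorem \ref{C}]
The case of uncountably many components is covered by Theorem \ref{A}. A locally connected $X$ is a finite disjoint union of Peano continua. Apply Theorem \ref{B} to each of them and precompose the maps with the retractions. This gives a weak IFS with attractor $X$.

Conversely, let $X$ be a weak GIFS fractal with finitely many components. Each member of the cover $\mA_k$ from Lemma \ref{covers} has finitely many components. So $X$ has finite covers by connected sets of arbitrarily small diameter, and hence it is locally connected \cite[Theorem 8.4]{Na}.
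\end{proof}

Weak contractions cannot be replaced by Banach ones here, whatever the order. The example is a variant of the one given for IFSs by Banakh and Nowak \cite{BN}.

\begin{example}
Put $M_j:=2^{2^{2^j}}$. For each $j\in\N$ and each dyadic subinterval of $[0,1]$ of length $2^{-j}$, attach to $[0,1]$ exactly $M_j$ new arcs of length $2^{-j}$ joining the ends of that subinterval. With the length metric we get a Peano continuum $X$. We claim that it is not a Banach GIFS fractal.

Let $d$ be any compatible metric and $D:=d(0,1)$. For each $j$, some dyadic interval $[u,v]$ of length $2^{-j}$ has $d(u,v)\ge2^{-j}D$. Each of the $M_j$ arcs over it contains a point at distance at least $2^{-j-1}D$ from both $u$ and $v$. A connected set of diameter less than $2^{-j-1}D$ containing this point stays inside that arc and misses its ends. So a cover of $X$ by such connected sets has at least $M_j$ members. For a Banach GIFS, Lemma \ref{covers} would give such a cover $\mA_k$ with $k=O(j)$, and thus with $\log|\mA_k|\le2^{O(j)}$. This is impossible for large $j$.
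\end{example}

\subsection{Infinitely many components}

With countably infinitely many components, both answers occur. We first give a necessary condition.

\begin{proposition}
If a weak GIFS fractal has countably many components, then for every $\e>0$ each component is a countable union of continua of diameter less than $\e$. In particular, no component is a nondegenerate indecomposable continuum.
\end{proposition}

\begin{proof}
Each member of $\mA_k$ has countably many components, so the first claim follows from Lemma \ref{covers}. The second follows from Baire's theorem, since proper subcontinua of an indecomposable continuum are nowhere dense in it.
\end{proof}

On the other hand, it is enough that the components can be parametrized simultaneously.

\begin{theorem}\label{param}
Let $X$ be a compact metrizable space, and let $\pi:X\to K$ be the quotient map onto its space of components. Suppose that there is a continuous $\gamma:K\times[0,1]\to X$ with $\gamma(\{k\}\times[0,1])=\pi^{-1}(k)$ for all $k\in K$. Then $X$ is a weak GIFS fractal of order $3$.
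\end{theorem}

\begin{proof}
The order of a GIFS can be raised by adding dummy variables. So by Theorems \ref{MS} and \ref{C} we may assume that $K$ is countably infinite and that some component is nondegenerate. The set of $k$ for which $\gamma(k,\cdot)$ is nonconstant is nonempty and open, so it contains an isolated point $k_0$ of $K$. Then $L:=\pi^{-1}(k_0)$ is a clopen nondegenerate Peano continuum.

By Theorem \ref{B}, we can metrize $L$ as the attractor of a weak IFS $\{f_j\}$. By Theorem \ref{MS}, we can metrize $K':=K\setminus\{k_0\}$ as the attractor of a Banach GIFS $\{F_1,F_2\}$ of order $2$. Let $T:=K'\sqcup L$, with $1$-Lipschitz retractions $a:T\to K'$ and $b:T\to L$. Let $\varphi:X\to T$ be the identity on $L$ and $\pi$ elsewhere. Fix a continuous surjection $u:L\to[0,1]$ and consider the maps $T^3\to X$ given by
\[
(s,t,v)\mapsto\gamma\big(F_i(a(s),a(t)),u(b(v))\big),\qquad(s,t,v)\mapsto f_j(b(s)).
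\]
Their images cover $X$. Their compositions with $\varphi$ are the weak contractions $F_i(a(s),a(t))$ and $f_j(b(s))$. Now apply Lemma \ref{transfer}.
\end{proof}

The assumption holds for the product of a $0$-dimensional compact metrizable space and a Peano continuum. It also holds if $X$ is locally connected at every point of every nondegenerate component. Indeed, these components are then open Peano continua, and we parametrize them arbitrarily. Continuity over the one-point components follows because $\pi$ is a closed map.

However, the components of a weak GIFS fractal of this kind need not be locally connected.

\begin{example}
Let $K:=\{0\}\cup\{2^{-n}:n\ge0\}$, and let $X$ be the disjoint union of $K$ and the fan $\{(v,vk):v\in[0,1],\ k\in K\}$. Let $T:=K\sqcup[0,1]$, with retractions $a$ onto $K$ and $b$ onto $[0,1]$. Let $\varphi$ be the identity on $K$ and the first coordinate on the fan. The fan is covered by the images of the two maps $(s,t)\mapsto\frac{i+b(s)}2\,(1,a(t))$, $i=0,1$. The set $K$ is covered by the images of $(s,t)\mapsto a(s)/2$ and of the constant map $1$. By Lemma \ref{transfer}, $X$ is a weak GIFS fractal of order $2$. The fan alone is not one, by Theorem \ref{C}.
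\end{example}

We do not have a characterization in this last case.

\begin{problem}
Which compact metrizable spaces with countably infinitely many components are weak GIFS fractals? Can the order in Theorem \ref{param} be lowered to $2$?
\end{problem}

\end{document}
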